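\documentclass[12pt,fleqn]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[pdfpagemode=UseNone,pdfstartview=FitH]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\Haus}{\mathcal H}
\newcommand{\Leb}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\half}{\frac{1}{2}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\divg}{div}

\newenvironment{enumroman}{\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\textup{(\theenumi)}}}{\end{enumerate}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem*{notation}{Notation}

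\numberwithin{equation}{section}

\title{\bf A direct approach to mountain pass solutions of elliptic free boundary problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Perera's existence and partial regularity theorems for mountain pass solutions of subcritical and critical superlinear free boundary problems. The discontinuous energy is minimized directly on the Nehari manifold, and one comparison lemma replaces both the regularization and the estimates for the Nehari projection. The lemma also shows that blow-ups minimize energy, so the free boundary is regular in dimensions $N \le 4$ and its singular set has dimension at most $N - 5$ otherwise.
\end{abstract}

\section{Introduction}

The classical regularity theory for free boundaries of Bernoulli type concerns minimizers (see, e.g., \cite{AC, ACF, CJK2, JS, We}). We show here that little needs to be added to it to treat least energy mountain pass solutions. This gives a short proof of the main results of Perera \cite{P}.

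Throughout, $\Omega \subset \R^N$, $N \ge 2$, is a bounded domain of class $C^{2,\alpha}$. The problem under study is
\begin{equation} \label{problem}
\left\{\begin{aligned}
- \Delta u & = g(x,(u - 1)_+) && \text{in } \Omega \setminus F(u)\\
|\nabla u^+|^2 - |\nabla u^-|^2 & = 2 && \text{on } F(u)\\
u & = 0 && \text{on } \partial \Omega.
\end{aligned}\right.
\end{equation}
Here $F(u) = \partial \set{u > 1}$, the gradients in the second line are taken from within $\set{u > 1}$ and $\set{u \le 1}^\circ$, and $g$ is superlinear. With $G(x,s) = \int_0^s g(x,t)\, dt$, the energy is
\[
J(u) = \int_\Omega \left[\half\, |\nabla u|^2 + \chi_{\set{u > 1}} - G(x,(u - 1)_+)\right] dx, \quad u \in H^1_0(\Omega).
\]

Mountain pass solutions were found by Jerison and Perera \cite{JP} for a subcritical power, by Yang and Perera \cite{YP} for a critical problem, and by Perera \cite{P} for a general class of nonlinearities. These papers smooth out the characteristic function, apply the mountain pass theorem, and pass to the limit by means of uniform estimates. The limit turns out to minimize $J$ on a Nehari manifold $\M$. In \cite{JP, P}, nondegeneracy and positive density are then derived from quantitative bounds for the projection onto $\M$, which is the hardest step of \cite{P}. The viscosity property is taken from the theory of singular limits of Lederman and Wolanski \cite{LW}, and the singular set is shown to have dimension at most $N - 3$.

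We begin instead by minimizing $J$ on $\M$, which needs only lower semicontinuity. If $u$ is a minimizer, the curve $t \mapsto \min\, (u,1) + t\, (u - 1)_+$ crosses $\M$ at $t = 1$, and $J$ is largest there. Any nearby curve must cross $\M$ at some $t$ close to $1$, and at that value of $t$ it has at least as much energy as the original curve. This is Lemma \ref{comparison}. It lets us use the competitors familiar from minimization problems, and we never need to know how fast $t$ tends to $1$. No approximating functionals, Palais--Smale sequences, projection estimates, or density estimates appear.

Since the blow-ups of $u$ turn out to be minimizers, the bound $N - 3$ improves to $N - 5$. In particular, the singular mountain pass solution in dimension three conjectured in \cite{JP} cannot occur at the mountain pass level. We also show that three details of the statements in \cite{P} need correction; they are listed in Section \ref{results}.

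No result of \cite{JP, P, YP} is used. Besides standard linear elliptic theory, Sobolev space theory and measure theory, we quote three theorems: the monotonicity formula of Caffarelli, Jerison, and Kenig, the flatness theorem of De Silva, Ferrari, and Salsa, and the partial regularity of one-phase minimizers (Lemmas \ref{CJK}, \ref{DFS}, and \ref{onephase}).

Several ideas are borrowed. The manifold $\M$ and the curves above come from \cite{JP, P}. Direct minimization on Nehari manifolds is classical (see \cite{SW}), and crossing arguments have been used to show that such minimizers are critical points, for example by Liu, Wang, and Wang \cite{LWW}. The Lipschitz estimate adapts the arguments of \cite{ACF, BHP}, and the blow-up analysis follows Weiss \cite{We}. Almost minimizers were studied by David and Toro \cite{DT}, and a min-max shape problem was reduced to a two-phase problem in \cite{MTV}. The contribution of this paper is the use of the crossing argument as a local comparison principle for \eqref{problem}.

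\section{Statement of results} \label{results}

Let $g$ be locally H\"older continuous on $\Omega \times [0,\infty)$, and assume that
\begin{enumerate}
\item[$(g_1)$] $g(x,0) = 0$,
\item[$(g_2)$] $g(x,s) \le a_1 + a_2\, s^{p-1}$ for some $a_1, a_2 > 0$ and $p > 2$, where $p \le 2^\ast = 2N/(N - 2)$ if $N \ge 3$,
\item[$(g_3)$] $g(x,s) > 0$ for $s > 0$,
\item[$(g_4)$] $g(x,s)/s^{\mu - 1}$ is nondecreasing in $s > 0$ for some $\mu > 2$.
\end{enumerate}
Write $v^+ = (v - 1)_+$ and $v^- = v - v^+$, and set
\[
K(v) = \int_\Omega \left[|\nabla v^+|^2 - v^+ g(x,v^+)\right] dx, \qquad \M = \set{v \in H^1_0(\Omega) : v^+ \ne 0,\ K(v) = 0}.
\]
Testing the equation with $u^+$ shows that each nontrivial solution $u$ of \eqref{problem} belongs to $\M$. The mountain pass level is
\[
c = \inf_{\gamma \in \Gamma}\, \sup_{[0,1]}\, J \circ \gamma, \qquad \Gamma = \set{\gamma \in C([0,1],H^1_0(\Omega)) : \gamma(0) = 0,\ J(\gamma(1)) < 0}.
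\]
Following Hofer \cite{H}, we call $u$ a mountain pass point if $V \cap \set{J < J(u)}$ is nonempty and not path connected for every neighborhood $V$ of $u$.

The free boundary condition will be understood in two weak senses. An open ball $B$ is tangent to $F(u)$ at $x_0 \in F(u)$ if $x_0 \in \partial B$ and $B$ lies in $\set{u > 1}$ or in $\set{u \le 1}^\circ$. A two-plane solution with normal $\nu \in \Sph^{N-1}$ is a function
\begin{equation} \label{twoplane}
U(y) = \alpha\, \ip{y}{\nu}_+ - \beta\, \ip{y}{\nu}_-, \qquad \alpha > 0,\ \beta \ge 0,\ \alpha^2 - \beta^2 = 2.
\end{equation}

\begin{definition}
The free boundary condition holds in the viscosity sense if, whenever a ball $B$ is tangent to $F(u)$ at $x_0$, we have $u(x) = 1 + U(x - x_0) + o(|x - x_0|)$ for a two-plane solution $U$. Its normal must be the interior normal of $B$ at $x_0$ if $B \subset \set{u > 1}$, and the exterior normal otherwise.
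\end{definition}

\begin{definition}
The free boundary condition holds in the variational sense if
\begin{equation} \label{variational}
\int_\Omega \left[\Big(\half\, |\nabla u|^2 + \chi_{\set{u > 1}}\Big) \divg \Phi - \nabla u\, (D\Phi) \cdot \nabla u + g(x,u^+)\, \nabla u \cdot \Phi\right] dx = 0
\end{equation}
for every $\Phi \in C^1_0(\Omega,\R^N)$.
\end{definition}

Our regularity theorem applies to all minimizers on $\M$, whether the growth is critical or not.

\begin{theorem} \label{regularity}
Assume $(g_1)$--$(g_4)$. Then $c = \inf_\M J > 0$, and every minimizer $u$ of $J|_\M$ has the following properties.
\begin{enumroman}
\item It is a mountain pass point of $J$.
\item It is Lipschitz continuous on $\overline{\Omega}$, belongs to $C^2(\overline{\Omega} \setminus F(u))$, and solves $- \Delta u = g(x,(u - 1)_+)$ classically in $\Omega \setminus F(u)$.
\item The free boundary condition holds in the viscosity and variational senses.
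\item $\Haus^{N-1}(F(u)) < \infty$. There is a closed set $\Sigma \subset F(u)$, empty if $N \le 4$ and of Hausdorff dimension at most $N - 5$ otherwise, with this property: near each point of $F(u) \setminus \Sigma$, for some $\theta > 0$, $F(u)$ is a $C^{2,\theta}$-hypersurface, $u$ is $C^{2,\theta}$ up to it from both sides, and the free boundary condition holds classically.
\item If $g$ has $x$-derivatives of all orders, each locally H\"older continuous on $\Omega \times [0,\infty)$, and in particular if $g$ is independent of $x$, then $F(u) \setminus \Sigma$ is a $C^\infty$-hypersurface and $(u - 1)_-$ is $C^\infty$ up to it. If $g \in C^\infty(\Omega \times [0,\infty))$, the same is true of $(u - 1)_+$.
\end{enumroman}
\end{theorem}

This is proved in Sections \ref{sec:comparison}--\ref{sec:blowup}. The next two theorems are proved in Sections \ref{sec:sub} and \ref{sec:crit}.

\begin{theorem} \label{subcritical}
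Assume $(g_1)$--$(g_4)$, with $p < 2^\ast$ if $N \ge 3$. Then problem \eqref{problem} has a solution at the level $c$ with properties {\em (i)--(v)}.
\end{theorem}

\begin{theorem} \label{critical}
Let $N \ge 3$, $2 < \mu < 2^\ast$, and $g(x,s) = \kappa s^{2^\ast - 1} + \lambda s^{\mu - 1}$. For every $\lambda > 0$ there is a $\kappa_\ast > 0$ such that, for $0 < \kappa < \kappa_\ast$, problem \eqref{problem} has a solution at the level $c$ with properties {\em (i)--(v)}.
\end{theorem}

These are Theorems 2.11 and 2.12 of \cite{P}, with $N - 5$ in place of $N - 3$ and without the monotonicity of $sg/\mu - G$ assumed there. (The auxiliary Theorems 2.1 and 2.8 of \cite{P} are bypassed, and we do not reprove them.) Our statements differ from the printed ones in three other places. In each of them the printed assertion is false.
\begin{enumerate}
\item[(a)] In \cite{P} the last term of \eqref{variational} reads $- G(x,u^+) \divg \Phi$. This gives the same identity when $g$ is independent of $x$. Otherwise a term is missing: for $g = e^{x_1} s^{p-1}$, fields supported in $\set{u > 1}$ would give $\nabla_x G(x,u^+) = 0$, which is absurd.
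\item[(b)] In \cite{P} smoothness is asserted for every H\"older continuous $g$. Proposition \ref{rough} shows that the free boundary then need not be $C^\infty$, even if $N = 2$. Moreover, for $g = s^{p-1}$ with $p$ not an integer, the equation itself prevents $(u - 1)_+$ from being $C^\infty$ up to $F(u)$, because $\nabla u^+ \ne 0$ there.
\item[(c)] In \cite{P} the constant $\kappa_\ast$ is stated to be independent of $\lambda$, although the one produced by the proof is not. Proposition \ref{lambda} shows that the dependence cannot be removed.
\end{enumerate}

\begin{notation}
We write $\norm{v}$ for the $L^2$-norm of $\nabla v$, $|v|_q$ for the $L^q$-norm of $v$, and $\Leb$ for Lebesgue measure. For $t \ge 0$ we put
\[
P_t v = v^- + t v^+, \qquad E(v) = \half\, \norm{v}^2 + \Leb(\set{v > 1}).
\]
Subscripts $\pm$ denote the usual positive and negative parts. Constants $C$ may depend on the data and on the minimizer, but not on the center or radius of a ball.
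\end{notation}

\section{Comparison} \label{sec:comparison}

This section contains the comparison lemma and the proof of Theorem \ref{regularity} (i). By $(g_1)$--$(g_4)$, $G(x,\cdot)$ is convex, $\mu \le p$, and
\begin{equation} \label{growth}
0 \le \mu\, G(x,s) \le s g(x,s) \le C\, (s^\mu + s^p).
\end{equation}
Recall also that $v \mapsto v^+$ is continuous on $H^1_0(\Omega)$, so $K$ and $P_t$ are continuous.

\begin{lemma} \label{nehari}
Let $v \in H^1_0(\Omega)$.
\begin{enumroman}
\item If $v^+ \ne 0$, there is a $t_v > 0$ such that $K(P_t v) > 0$ for $0 < t < t_v$ and $K(P_t v) < 0$ for $t > t_v$. The function $J(P_t v)$ increases strictly on $(0,t_v]$ and decreases strictly to $- \infty$ on $[t_v,\infty)$.
\item If $K(v) \ge 0$, then $J(v) \ge (1/2 - 1/\mu) \norm{v}^2$.
\item If $v^+ \ne 0$ and $K(v) \le 0$, then $|v^+|_p \ge \rho$, where $\rho > 0$ is independent of $v$.
\item Every path from $\set{K \ge 0}$ to $\set{K < 0}$ meets $\M$.
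\end{enumroman}
\end{lemma}

\begin{proof}
For $t > 0$ we have $\set{P_t v > 1} = \set{v > 1}$, so
\[
\frac{1}{t}\, \frac{d}{dt}\, J(P_t v) = \frac{K(P_t v)}{t^2} = \norm{v^+}^2 - t^{\mu - 2} \int_\Omega v^+\, \frac{g(x,t v^+)}{t^{\mu - 1}}\, dx.
\]
The last integral is positive and nondecreasing in $t$, which gives (i). Part (ii) follows from \eqref{growth}. In (iii), the Sobolev inequality and \eqref{growth} give $|v^+|_p^2 \le C \norm{v^+}^2 \le C\, (|v^+|_p^\mu + |v^+|_p^p)$, and $\mu, p > 2$. By (iii), the boundary of the open set $\set{K < 0}$ is contained in $\M$, which gives (iv).
\end{proof}

\begin{proof}[Proof of $c = \inf_\M J > 0$ and of Theorem \ref{regularity} (i)]
Parts (ii) and (iii) of the lemma show that $\inf_\M J > 0$. By (ii) and (iv), every path in $\Gamma$ meets $\M$, so $c \ge \inf_\M J$. Conversely, let $v \in \M$. The segment from $0$ to $v^-$, followed by $P_t v$ for $0 \le t \le T$ with $T$ large, is a path in $\Gamma$ on which $J \le J(v)$. So $c = \inf_\M J$.

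If $u$ is a minimizer, then $P_{1 - \delta}\, u$ and $P_{1 + \delta}\, u$ lie in $\set{J < c}$ and tend to $u$ as $\delta \to 0$. Every path joining them meets $\M$, where $J \ge c$.
\end{proof}

From now until the end of Section \ref{sec:blowup}, $u$ is a minimizer of $J|_\M$, and
\[
w = u - 1, \qquad f = g(x,u^+), \qquad F = F(u).
\]

\begin{lemma} \label{comparison}
If $v, \varphi \in H^1_0(\Omega)$ and $\norm{v - u} + \norm{\varphi}$ is sufficiently small, there is a $t \in [1/2,2]$ such that
\[
J(P_t u) \le J(P_t v + \varphi).
\]
It can be chosen so that $t \to 1$ as $\norm{v - u} + \norm{\varphi} \to 0$.
\end{lemma}

\begin{proof}
Let $0 < \delta \le 1/2$. Since $K(P_{1 - \delta}\, u) > 0 > K(P_{1 + \delta}\, u)$, the function $K(P_t v + \varphi)$ has the same signs at $t = 1 \mp \delta$ when $\norm{v - u} + \norm{\varphi}$ is small. Hence $P_t v + \varphi \in \M$ for some $t$ with $|t - 1| \le \delta$, and then $J(P_t v + \varphi) \ge c = J(u) \ge J(P_t u)$.
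\end{proof}

We use two special cases, in both of which we bound $G$ from below by its tangent line. Taking $v = u$ gives
\begin{equation} \label{A}
0 \le \int_\Omega \left[\nabla (P_t u) \cdot \nabla \varphi + \half\, |\nabla \varphi|^2 - g(x,t u^+)\, \varphi\right] dx + \Leb(\set{u \le 1 < u + \varphi}),
\end{equation}
where $t \to 1$ as $\varphi \to 0$. Taking $\varphi = 0$ gives
\begin{equation} \label{B}
E(u) \le E(v) + \frac{t^2 - 1}{2} \left(\norm{v^+}^2 - \norm{u^+}^2\right) - t \int_\Omega g(x,t u^+)\, (v^+ - u^+)\, dx,
\end{equation}
where $t \to 1$ as $v \to u$.

\section{Lipschitz continuity and nondegeneracy}

Here we prove Theorem \ref{regularity} (ii) and the variational identity.

\begin{lemma} \label{equation}
We have $u \in C(\overline{\Omega}) \cap C^2(\overline{\Omega} \setminus F)$, $u = 0$ on $\partial \Omega$, and $- \Delta u = f$ in $\Omega \setminus F$. In the sense of distributions in $\Omega$,
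\begin{equation} \label{sub}
\Delta w \ge - f, \qquad \Delta w_+ \ge - f, \qquad \Delta w_- \ge 0.
\end{equation}
\end{lemma}

\begin{proof}
First, $u \ge 0$, since otherwise $\max\, (u,0) \in \M$ would have less energy. Take $\varphi = - \eps \psi$ in \eqref{A}, where $0 \le \psi \in C^\infty_0(\Omega)$. The last term vanishes, so dividing by $\eps$ and letting $\eps \searrow 0$ gives $- \Delta u \le f$. Thus $u \le z$, where $z \in H^1_0(\Omega)$ solves $- \Delta z = f$, and therefore $0 \le - \Delta z \le a_1 + a_2\, z^{p-1}$. The Brezis--Kato lemma \cite[Lemma B.3]{St} says that a function $z \in H^1_0(\Omega)$ with $|\Delta z| \le a\, (1 + |z|)$ and $a \in L^{N/2}(\Omega)$ lies in every $L^q$, $q < \infty$; for $N = 2$ this is the Sobolev embedding. It follows that $z \in C^1(\overline{\Omega})$. In particular, $u$ and $f$ are bounded.

Next let $B_r \subset \Omega$ be a small ball, and choose $\varphi \in H^1_0(B_r)$ so that $u + \varphi$ is harmonic in $B_r$. Then $\varphi$ is bounded, $\int \nabla u \cdot \nabla \varphi = - \norm{\varphi}^2$, and $\norm{\varphi}^2 \le \int_{B_r} |\nabla u|^2$, which tends to $0$ uniformly as $r \to 0$. Since $P_t u = u + (t - 1)\, u^+$, \eqref{A} and Young's inequality give
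\[
\norm{\varphi}^2 \le 4\, (t - 1)^2 \int_{B_r} |\nabla u|^2\, dx + C r^N.
\]
As $|\nabla (u + \varphi)|^2$ is subharmonic in $B_r$, for small $r$ we obtain
\[
\int_{B_{r/4}} |\nabla u|^2\, dx \le \frac{2}{4^N} \int_{B_r} |\nabla u|^2\, dx + 2 \norm{\varphi}^2 \le \frac{3}{4^N} \int_{B_r} |\nabla u|^2\, dx + C r^N.
\]
Iteration yields, locally uniformly in $\Omega$,
\begin{equation} \label{morrey}
\int_{B_r} |\nabla u|^2\, dx \le C r^{N-1}.
\end{equation}
So $u$ is locally H\"older continuous by Morrey's lemma. Since $0 \le u \le z$, it is continuous on $\overline{\Omega}$ and vanishes on $\partial \Omega$.

The last term in \eqref{A} also vanishes for $\varphi = \pm \eps \psi$ with $\psi \in C^\infty_0(\set{u \ne 1})$ and $\eps$ small. Hence $- \Delta u = f$ in $\set{u \ne 1}$. Testing this equation with $\psi \min\, (w_\pm/\eps,1)$, where $0 \le \psi \in C^\infty_0(\Omega)$, gives the last two inequalities in \eqref{sub}. In each component of $\set{u \le 1}^\circ$ the function $u$ is subharmonic, so either $u \equiv 1$ or $u < 1$ there, and in both cases it is harmonic. Schauder theory now gives $u \in C^2(\overline{\Omega} \setminus F)$.
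\end{proof}

The Lipschitz bound uses the following monotonicity formula.

\begin{lemma}[{\cite[Theorem 1.3]{CJK1}}] \label{CJK}
Let $z_1, z_2 \in H^1(B_1)$ be continuous and nonnegative, with $z_1 z_2 = 0$ and $\Delta z_i \ge - 1$. Set $I_i(r) = \int_{B_r} |x|^{2-N}\, |\nabla z_i|^2\, dx$. Then
\[
I_1(r)\, I_2(r) \le C_N\, r^4\, (1 + I_1(1) + I_2(1))^2, \quad 0 < r \le 1.
\]
\end{lemma}

\begin{lemma}
The function $u$ is Lipschitz continuous on $\overline{\Omega}$.
\end{lemma}

\begin{proof}
Put the origin at any point of the compact set $\set{u = 1} \subset \Omega$, and let $r$ be small. Let $M_\pm(r)$ be the mean of $w_\pm$ over $\partial B_r$, and let $d_\pm = M_\pm(r) - M_\pm(r/2)$. Let $\varphi$ be the continuous function that equals $r$ in $B_{r/2}$, vanishes outside $B_r$, and is harmonic in between. For a dimensional constant $k > 0$,
\[
\norm{\varphi}^2 = k r^N, \qquad \int_\Omega \nabla w_\pm \cdot \nabla \varphi\, dx = - k r^{N-1} d_\pm.
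\]
Test the first and last inequalities of \eqref{sub} with $\varphi$, and use $\varphi$ in \eqref{A}, noting that $P_t u = 1 + t w_+ - w_-$. This gives
\[
0 \le d_- \le d_+ + C r^2, \qquad t\, d_+ \le d_- + C r.
\]
By the Cauchy--Schwarz inequality, $d_\pm^2 \le C \int_{B_r} |x|^{2-N}\, |\nabla w_\pm|^2\, dx$. At a fixed radius these integrals are bounded uniformly in the center, by \eqref{morrey}. So Lemma \ref{CJK}, after scaling, gives $|d_+ d_-| \le C r^2$. Hence $d_-^2 \le d_-\, (d_+ + C r^2) \le C r^2$, and since $t \ge 1/2$ we conclude that $d_\pm \le C r$.

Summing over the radii $2^{-j} r$ gives $M_\pm(r) \le C r$. Since $\Delta |w| \ge - C$, it follows that $|w| \le C r$ in $B_{r/2}$. Thus $|w|$ is bounded by a multiple of the distance to $\set{u = 1}$, and interior gradient estimates bound $\nabla u$ in $\set{u \ne 1}$ near that set. Finally, $\nabla u = 0$ a.e.\ in $\set{u = 1}$, and $u$ is $C^2$ elsewhere in $\overline{\Omega}$.
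\end{proof}

\begin{lemma} \label{almost}
The identity \eqref{variational} holds. Moreover, for each fixed $A > 0$, if $B_r \subset \Omega$, $v - u \in H^1_0(B_r)$, and $\int_{B_r} |\nabla v|^2\, dx \le A r^N$, then
\begin{equation} \label{almostmin}
E(u) \le E(v) + o(r^N) \quad \text{as } r \to 0,
\end{equation}
uniformly in $v$ and in the center of the ball.
\end{lemma}

\begin{proof}
Let $v(x) = u(x + s\, \Phi(x))$, with $\Phi$ compactly supported and $s \to 0$. Then $v \to u$ in $H^1_0(\Omega)$, $\norm{v^+}^2 - \norm{u^+}^2 = O(s)$ by a change of variables, and $(v^+ - u^+)/s \to \nabla u^+ \cdot \Phi$ boundedly a.e. So \eqref{B} becomes
\[
0 \le E(v) - E(u) - s \int_\Omega f\, \nabla u \cdot \Phi\, dx + o(s).
\]
By the same change of variables, the right-hand side is $- s$ times the integral in \eqref{variational}, plus $o(s)$. Since $s$ has either sign, that integral vanishes. As $\nabla u$ is bounded, the identity extends by approximation to all Lipschitz fields vanishing on $\partial \Omega$.

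For the second assertion, $\norm{v - u}^2$ and $\norm{v^+}^2 - \norm{u^+}^2$ are $O(r^N)$, and $|v - u|_1 = O(r^{N+1})$ by Poincar\'e's inequality. So \eqref{almostmin} follows from \eqref{B}.
\end{proof}

\begin{lemma} \label{nondeg}
There are $\eps, r_0 > 0$ such that $\sup_{B_r(x)} w > \eps r$ whenever $w(x) > 0$ and $0 < r \le r_0$.
\end{lemma}

\begin{proof}
Suppose that $w(x) > 0$ and $w \le \eps r$ in $B_r = B_r(x)$, where $\eps \le 1$. Take a Lipschitz cutoff $\eta \ge 0$ with $\eta = 1$ in $B_{r/2}$, $\eta = 0$ outside $B_r$, and $|\nabla \eta| \le 2/r$. The function $v = u^- + (u^+ - \eps r \eta)_+$ satisfies $|\nabla v| \le |\nabla u| + 2 \eps$ and $\set{v > 1} \subset \set{u > 1} \setminus B_{r/2}$. By \eqref{almostmin},
\[
\Leb(\set{w > 0} \cap B_{r/2}) \le (C \eps + o(1))\, r^N.
\]
In $B_r$ we have $\Delta w_+ \ge - f \ge - C \eps r$, by \eqref{growth}. The mean value inequality on balls of radius $r/4$ therefore gives
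\[
\sup_{B_{r/4}} w_+ \le C \eps r\, (\eps + o(1)) + C \eps r^3 \le \frac{\eps r}{4},
\]
provided that first $\eps$ and then $r_0$ are chosen small. Iterating, we get $w(x) \le 0$, a contradiction.
\end{proof}

\section{Blow-ups} \label{sec:blowup}

We now finish the proof of Theorem \ref{regularity}. A blow-up at $x_0 \in F$ is a locally uniform limit $U$ of functions
\[
w_j(y) = \frac{w(x_0 + r_j\, y)}{r_j}, \qquad r_j \searrow 0.
\]
By the Lipschitz bound, every sequence of radii has a subsequence that yields a blow-up. The limit $U$ is Lipschitz, and it is harmonic in $\set{U \ne 0}$. Set
\[
\E(U,B) = \int_B \left[\half\, |\nabla U|^2 + \chi_{\set{U > 0}}\right] dy.
\]

\begin{lemma} \label{blowup}
Let $U$ be a blow-up.
\begin{enumroman}
\item If $U \le 0$ in an open set, then $w_j \le 0$ on each compact subset of it for large $j$. In particular, $U_+ \not\equiv 0$.
\item In every ball $B$, $U$ minimizes $\E(\cdot,B)$ for its boundary values.
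\item $U$ is homogeneous of degree one.
\end{enumroman}
\end{lemma}

\begin{proof}
Part (i) is immediate from Lemma \ref{nondeg}.

For (ii), let $V \in H^1_{\rm loc}(\R^N)$ equal $U$ outside $B_R$. Let $0 \le \eta \le 1$ be a smooth cutoff equal to $1$ on $B_R$ and supported in $B_{R + \delta}$, and apply \eqref{almostmin}, rescaled, to the competitor $\eta V + (1 - \eta)\, w_j$. Its gradient is bounded in the annulus by the Lipschitz constant of $u$ plus $o(1)$, so
\[
\E(w_j,B_R) \le \E(V,B_R) + C \delta + o(1).
\]
Let $j \to \infty$, using lower semicontinuity, and then let $\delta \to 0$.

For (iii), take $x_0 = 0$ and write $e = |\nabla w|^2 + 2 \chi_{\set{w > 0}}$. Use $\Phi = \eta(|x|)\, x$ in \eqref{variational}, test the equation in $\set{w \ne 0}$ with $\eta(|x|)\, w$, and let $\eta \to \chi_{[0,r]}$. For a.e.\ small $r$ this gives
\begin{gather*}
r \int_{\partial B_r} e - N \int_{B_r} e = 2r \int_{\partial B_r} (\partial_r w)^2 - 2 \int_{B_r} |\nabla w|^2 + O(r^{N+1}),\\
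\int_{B_r} |\nabla w|^2 = \int_{\partial B_r} w\, \partial_r w + O(r^{N+1}).
\end{gather*}
Hence the Weiss energy $W(r) = r^{-N} \int_{B_r} e - r^{-N-1} \int_{\partial B_r} w^2$ satisfies
\[
W'(r) = \frac{2}{r^{N+2}} \int_{\partial B_r} (x \cdot \nabla w - w)^2 + O(1).
\]
Since $W$ is bounded, $|x|^{-N-2}\, (x \cdot \nabla w - w)^2$ is integrable near $0$. Its integral is invariant under our scaling, so $y \cdot \nabla w_j - w_j \to 0$ in $L^2_{\rm loc}$. Thus $y \cdot \nabla U = U$.
\end{proof}

\begin{lemma} \label{planes}
Let $U$ be a blow-up at $x_0$. If $U$ changes sign, or if some ball $B$ is tangent to $F$ at $x_0$, then $U$ is a two-plane solution. In the second case, $\nu$ is the interior normal of $B$ if $B \subset \set{u > 1}$, and the exterior normal otherwise.
\end{lemma}

\begin{proof}
Let $h_1, h_2 \ge 0$ be nonzero Lipschitz functions that are homogeneous of degree one and harmonic where positive, with $h_1 h_2 = 0$. On $\Sph = \Sph^{N-1}$, integration by parts gives $\int_\Sph |\nabla_\Sph h_i|^2 = (N - 1) \int_\Sph h_i^2$. Choose $k > 0$ so that $h_1 - k h_2$ has mean zero on $\Sph$. This function attains equality in Poincar\'e's inequality on $\Sph$, so it is linear. Hence $h_1$ and $h_2$ are multiples of $\ip{y}{\nu}_+$ and $\ip{y}{\nu}_-$ for some $\nu$. If $U$ changes sign, we apply this to $U_+$ and $U_-$.

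Suppose instead that $U \ge 0$ and that there is a tangent ball. Then $U$ is harmonic in the half-space exhausted by the rescaled balls, say $\set{y_N > 0}$. Green's identity for $U$ and $y_N$ on the upper hemisphere shows that $U$ has integral zero over the equator, so $U = 0$ on $\set{y_N = 0}$. Pairing the restriction of $U$ to either half-space with $|y_N|$ on the other, we find that $U = a\, (y_N)_+ + b\, (y_N)_-$ with $a, b \ge 0$. If $a$ and $b$ were both positive, harmonic replacement in $B_1$ would lower $\E$. So exactly one of them is positive.

In all cases $U = \alpha\, \ip{y}{\nu}_+ - \beta\, \ip{y}{\nu}_-$ with $\alpha > 0$ and $\beta \ge 0$. Being a minimizer, $U$ is stationary under domain variations, and for such a function this means $\alpha^2 - \beta^2 = 2$. By Lemma \ref{blowup} (i), the sets $\set{w_j > 0}$ converge locally to $\set{\ip{y}{\nu} > 0}$, which identifies $\nu$.
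\end{proof}

Two results on free boundaries are needed next. In the first, a test function is a continuous function $\phi$ that is positive on one side of a $C^2$-hypersurface, nonpositive on the other, and $C^2$ up to it from each side. Its one-sided slopes on the hypersurface are denoted by $\phi_\nu^\pm \ge 0$.

\begin{lemma}[{\cite[Theorem 1.1]{DFS}}] \label{DFS}
Let $z$ be $L$-Lipschitz in $B_1$ and solve $\Delta z = h$ off $\partial \set{z > 0}$, where $h$ is continuous and $|h| \le L$. Assume that $(\phi_\nu^+)^2 - (\phi_\nu^-)^2 \le 2$ (respectively, $\ge 2$) whenever a test function $\phi$ touches $z$ from below (respectively, above) at a point of $\partial \set{z > 0}$ on its hypersurface. There is a $\bar{\delta} = \bar{\delta}(N,L) > 0$ such that if $z \le 0$ in $\set{y_N \le - \bar{\delta}}$ and $z > 0$ in $\set{y_N > \bar{\delta}}$, then $\partial \set{z > 0}$ is a $C^{1,\theta}$-graph in $B_{1/2}$ for some $\theta > 0$.
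\end{lemma}

\begin{lemma}[\cite{AC, We, CJK2, JS}] \label{onephase}
Let $U \ge 0$ minimize $\E$ in every ball. Then $\set{U > 0}$ is one side of a smooth hypersurface near each point of its boundary, except on a closed set $\Sigma_U$. This set is empty if $N \le 4$ and has Hausdorff dimension at most $N - 5$ otherwise.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{regularity} (iii)--(v)]
{\em Step 1: regular points.} If a test function $\phi$ touches $w$ from below at $x_0 \in F$, there is a tangent ball at $x_0$, so any blow-up has the form \eqref{twoplane}. Blowing up the inequality $\phi \le w$ gives $\phi_\nu^+ \le \alpha$ and $\phi_\nu^- \ge \beta$, so $(\phi_\nu^+)^2 - (\phi_\nu^-)^2 \le 2$. Touching from above gives the reverse inequalities. Thus Lemma \ref{DFS} applies to the rescalings of $w$.

Let $\Sigma$ be the closed set of points of $F$ near which $\set{u > 1}$ is not one side of a $C^{1,\theta}$-hypersurface for any $\theta > 0$. For a blow-up $U$ at $x_0$, put $\Sigma_j = (\Sigma - x_0)/r_j$. We have the following fact.
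\begin{enumerate}
\item[$(\ast)$] If $y \notin \partial \set{U > 0}$, or if $\set{U > 0}$ is one side of a smooth hypersurface near $y$, then some neighborhood of $y$ is disjoint from $\Sigma_j$ for all large $j$.
\end{enumerate}
Indeed, by uniform convergence and Lemma \ref{blowup} (i), in a fixed small ball around $y$ the functions $w_j$ either have no free boundary or satisfy the flatness hypothesis of Lemma \ref{DFS}. In particular, $x_0 \notin \Sigma$ in both cases of Lemma \ref{planes}.

Near $x_0 \in F \setminus \Sigma$, Schauder theory shows that $w$ is $C^{1,\theta}$ up to $F$ from each side. So the blow-up at $x_0$ is unique and piecewise linear, with slopes $|\nabla u^\pm(x_0)|$. Since it is a nonzero minimizer, it is a two-plane solution. Thus the free boundary condition holds classically on $F \setminus \Sigma$. All points with a tangent ball lie in this set, so the condition also holds in the viscosity sense. With Lemma \ref{almost}, this proves (iii).

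\medskip
{\em Step 2: singular points.} By Step 1, every blow-up $U$ at a point of $\Sigma$ is nonnegative, so Lemma \ref{onephase} applies to it. By $(\ast)$, $0 \in \Sigma_U$. Hence $\Sigma = \emptyset$ if $N \le 4$.

Let $N \ge 5$, and suppose that $\Haus^s(\Sigma) > 0$ for some $s > N - 5$. The Hausdorff content $\Haus^s_\infty$ of $\Sigma$ then has positive upper density at some $x_0 \in \Sigma$ (see \cite[2.10.19]{Fe}). So there is a blow-up $U$ at $x_0$ along which $\Haus^s_\infty(\Sigma_j \cap \overline{B_1}) \ge \delta > 0$. Since $\Haus^s(\Sigma_U) = 0$, the set $\Sigma_U$ has an open neighborhood $O$ with $\Haus^s_\infty(O) < \delta$. By $(\ast)$ and compactness, $\Sigma_j \cap \overline{B_1} \subset O$ for large $j$, a contradiction.

The nonnegative measure $\Delta w_+ + f$ has total mass $\int_\Omega f\, dx$, because $w_+$ has compact support. On $F \setminus \Sigma$ it equals $|\nabla u^+|\, \Haus^{N-1}$, and $|\nabla u^+| \ge \sqrt{2}$ there. As $\Haus^{N-1}(\Sigma) = 0$, we get $\sqrt{2}\, \Haus^{N-1}(F) \le \int_\Omega f\, dx < \infty$.

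\medskip
{\em Step 3: higher regularity.} We use the hodograph method of \cite{KNS}. Let $x_0 \in F \setminus \Sigma$ and $\nu = e_N$. Hopf's lemma holds in $C^{1,\theta}$-domains \cite{Wi}, so on the side where $w \le 0$, either $\partial_N w(x_0) > 0$ or $w \equiv 0$ near $x_0$. Set $y = (x',w(x))$ and solve for $x_N = \psi(y)$. The function $\psi$ is defined on a ball in the first case and on an upper half-ball in the second. It is $C^{1,\theta}$ on each closed half-ball, $\partial_N \psi > 0$, and $F$ is the graph of $\psi(\cdot,0)$.

Take $\Phi = \xi(y)\, e_N$ in \eqref{variational}, where $\xi$ is smooth and supported near $(x_0',0)$. In the second case extend $\Phi$ in any Lipschitz manner to the side where $w \equiv 0$, on which the integrand vanishes. Changing variables gives
\[
\int \left[DQ(\nabla \psi) \cdot \nabla \xi + \chi_{\set{y_N > 0}}\, \partial_N \xi + g(y',\psi,(y_N)_+)\, \xi\right] dy = 0, \qquad Q(q) = \frac{1 + |q'|^2}{2 q_N},
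\]
and $D^2 Q$ is positive definite for $q_N > 0$.

Take a difference quotient in a direction $e_i$, $i < N$. The middle term disappears, and the difference quotient of the last coefficient is the $y_i$-derivative of an average of its translates. So the difference quotients $z$ of $\psi$, which are uniformly bounded, solve uniformly elliptic equations $\divg\, (A \nabla z) = \divg b$, with $A$ and $b$ uniformly H\"older continuous on each half-ball. In the second case the natural boundary condition holds, and we reflect evenly. The Schauder estimate for such equations \cite[Theorem 1.1]{LV} bounds $z$ in $C^{1,\theta}$ on each half of a smaller ball, for a possibly smaller $\theta$. Hence $\partial_i \psi$ is piecewise $C^{1,\theta}$, and $F$ is $C^{2,\theta}$ near $x_0$.

Under the hypothesis of (v), suppose that the tangential derivatives of $\psi$ of order at most $k$ are piecewise $C^{1,\theta}$. Differentiating $k$ times tangentially and taking one more difference quotient gives an equation of the same kind, and so the same conclusion for order $k + 1$. No derivative of $g$ with respect to $s$ occurs, because $y_N$ is held fixed. Thus $F \setminus \Sigma$ is $C^\infty$. The assertions about $u$ in (iv) and (v) follow from Schauder theory for the Dirichlet problem on each side of $F$.
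\end{proof}

The number $5$ enters only through Lemma \ref{onephase}. The recent preprint \cite{O} (see also \cite{FR}) replaces it by $7$ in that lemma, and this would carry over to Theorem \ref{regularity}. We do not rely on it.

\section{Subcritical case} \label{sec:sub}

By Theorem \ref{regularity}, it only remains to produce a minimizer.

\begin{proof}[Proof of Theorem \ref{subcritical}]
Let $v_j \in \M$ with $J(v_j) \to c$. The sequence is bounded by Lemma \ref{nehari} (ii), so we may assume that $v_j \to v$ a.e., $v_j^\pm \rightharpoonup v^\pm$ in $H^1_0(\Omega)$, and $v_j^+ \to v^+$ in $L^p(\Omega)$. By Lemma \ref{nehari} (iii), $v^+ \ne 0$. For $t = t_v$ we have $P_t v \in \M$, and weak lower semicontinuity of the norm together with Fatou's lemma gives
\[
c \le J(P_t v) \le \varliminf J(P_t v_j) \le \lim J(v_j) = c.
\]
So $P_t v$ minimizes $J|_\M$.
\end{proof}

The following example justifies correction (b). It plays no part in the proofs of the theorems.

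\begin{proposition} \label{rough}
Let $N = 2$ and $g(x,s) = a(x_2)\, s^2$, where $a$ is the positive H\"older continuous function $a(\tau) = 10 + \sum_{k \ge 1} 2^{-k/4} \cos\, (2^k \tau)$. Then no solution at the level $c$ has a $C^\infty$ free boundary.
\end{proposition}

\begin{proof}
Such a solution $u$ would minimize $J|_\M$, so Theorem \ref{regularity} applies with $\Sigma = \emptyset$. Let $D = \set{u > 1}$ and $w = u - 1 \in C^2(\overline{D})$, and translate in $x_1$ so that $\max_{\overline{D}} x_1 = 0$. Since $u$ is harmonic outside $D$, the function $|\nabla u^+| = (2 + |\nabla u^-|^2)^{1/2}$ is smooth on $\partial D$. Put $z = x_1 + i x_2$ and $n = 2^k$. Green's identity, followed by repeated integration by parts along $\partial D$, gives
\begin{equation} \label{green}
\int_D a(x_2)\, w^2 e^{nz}\, dx = \int_{\partial D} |\nabla u^+|\, e^{nz}\, d\Haus^1 = O(n^{-4}).
\end{equation}

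On each vertical chord of $D$, the function $w$ vanishes at the ends, is at most $C |x_1|$, and has bounded second derivative. Integrating $\partial_2 w\, \partial_2^2 w$ from any point in the direction of increasing $w$, up to the first zero of $\partial_2 w$, gives $(\partial_2 w)^2 \le C |x_1|$. Hence $|\partial_2^2 (w^2)| \le C |x_1|$ in $D$, and two integrations by parts in $x_2$ show that
\[
\int_D w^2 e^{n x_1} e^{i l x_2}\, dx = O(n^{-4}) \quad \text{uniformly for } |l| \ge n/2.
\]
Now $a(x_2)\, e^{i n x_2}$ equals $n^{-1/4}/2$ plus a series of such exponentials $e^{i l x_2}$, whose coefficients have bounded absolute sum. So \eqref{green} gives $\int_D w^2 e^{n x_1}\, dx = O(n^{-15/4})$.

On the other hand, $D$ contains a disk tangent to $\set{x_1 = 0}$. By Hopf's lemma, $w \ge 1/(Cn)$ on a rectangle in $\set{- 2/n < x_1 < - 1/n}$ of area $n^{-3/2}/C$. So the same integral is at least $n^{-7/2}/C$, which is impossible for large $n$.
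\end{proof}

\section{Critical case} \label{sec:crit}

Here $g(x,s) = \kappa s^{2^\ast - 1} + \lambda s^{\mu - 1}$, which satisfies $(g_1)$--$(g_4)$ with $p = 2^\ast$. Let $S$ be the best constant in the inequality $S\, |v|_{2^\ast}^2 \le \norm{v}^2$. As in Brezis and Nirenberg \cite{BN}, compactness holds below the level
\[
c^\ast = \frac{1}{N}\, S^{N/2} \kappa^{1 - N/2}.
\]

\begin{proof}[Proof of Theorem \ref{critical}]
Since $J$ decreases as $\kappa$ increases, $c$ is at most the mountain pass level for $\kappa = 0$. So there is a $\kappa_\ast = \kappa_\ast(\lambda) > 0$ such that $c < c^\ast$ for $0 < \kappa < \kappa_\ast$.

Take a minimizing sequence $v_j \in \M$ with $v_j \to v$ weakly and a.e., and pass to a subsequence along which $\norm{v_j^+ - v^+}^2 \to a$ and $|v_j^+ - v^+|_{2^\ast}^{2^\ast} \to b$. Then $a \ge S b^{2/2^\ast}$. The Brezis--Lieb lemma \cite{BL} gives $|v_j^+|_{2^\ast}^{2^\ast} \to |v^+|_{2^\ast}^{2^\ast} + b$. Since $J(v_j) \ge J(P_t v_j)$, we obtain
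\[
c \ge J(P_t v) + k(t) \quad \text{for all } t > 0, \qquad k(t) = \frac{a}{2}\, t^2 - \frac{\kappa b}{2^\ast}\, t^{2^\ast}.
\]

Suppose that $b > 0$, and let $\tau > 0$ be the maximum point of $k$. Then $k(\tau) \ge c^\ast > c$, so $J(P_\tau v) < 0$. By Lemma \ref{nehari} (i) and (ii), $v^+ \ne 0$ and $t_v < \tau$. But then $k(t_v) > 0$ and $J(P_{t_v} v) \ge c$, contradicting the displayed inequality. Hence $b = 0$, so $v_j^+ \to v^+$ in $L^{2^\ast}(\Omega)$, and the proof ends as in the subcritical case.
\end{proof}

Finally we justify correction (c).

\begin{proposition} \label{lambda}
If $N = 3$, $\mu = 4$, and $0 < \lambda \le 2 \kappa$, then there is no solution at the level $c$.
\end{proposition}

\begin{proof}
Choose $v$ so that $v^-$ is a cutoff equal to $1$ on a ball $B_r$ with $\norm{v^-}^2 = O(r)$, and $v^+ \in H^1_0(B_r)$ is nearly optimal in the Sobolev inequality. Since $c \le \max_t J(P_t v)$, letting $r \to 0$ gives $c \le c^\ast$.

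Now let $v \in \M$ and $m = \Leb(\set{v > 1}) > 0$, and choose $t$ so that $|t v^+|_6^4 = S/\kappa$. The Sobolev and H\"older inequalities give $\norm{v^-}^2 \ge S m^{1/3}$ and $|t v^+|_4^4 \le m^{1/3} S/\kappa$. Therefore
\[
J(v) \ge J(P_t v) \ge c^\ast + m + \frac{S}{2} \left(1 - \frac{\lambda}{2 \kappa}\right) m^{1/3} > c^\ast \ge c.
\]
So no element of $\M$ lies at the level $c$.
\end{proof}

\end{document}
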